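\documentclass{amsart}

\usepackage[a4paper, margin = 70pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\D{\mathcal{D}}
\newcommand\wf{\widetilde{f}}
\newcommand\wb{\widetilde{b}}
\newcommand\wl{\widetilde{\lambda}}
\newcommand\res{\operatorname{res}}
\newcommand\disc{\operatorname{disc}}
\newcommand\OPS{\operatorname{OPS}}

\title{Linked pairs and discriminants from a commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ismail, Jang, Kim, and Stanton showed that a divided difference operator
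carries one orthogonal polynomial sequence to another exactly when the two
sequences satisfy a certain mixed three-term relation. A simpler proof is
given. The mixed relation is identified as a commutation relation with
multiplication by \(x\), written in a basis, and this commutation relation
has only one solution that annihilates constants. Both implications follow
at once. Their product formula for the generalized discriminant in terms of
zeros is also proved by a short induction, with no restriction to generic
parameters and no sign to be determined afterwards.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The discriminant of a Jacobi polynomial is a product of simple factors, as
Stieltjes \cite{Stieltjes} and Hilbert \cite{Hilbert} discovered. Schur
\cite{Schur} derived formulas of this kind from the three-term recurrence,
and Ismail extended the method to difference and \(q\)-difference operators;
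see \cite{Ismail}. Recently Ismail, Jang, Kim, and Stanton \cite{IJKS}
treated all of the Askey and \(q\)-Askey schemes together. They replace the
resultant of \(f\) and \(f'\) by that of \(\A f\) and \(\D f\), where \(\D\)
is a divided difference operator and \(\A\) is its averaging operator.

Their main result \cite[Theorem~4.5]{IJKS} concerns two monic orthogonal
polynomial sequences \(\{f_n\}\) and \(\{\wf_n\}\). It says that \(\D f_n\)
is a multiple of \(\wf_{n-1}\) for every \(n\) if and only if \(\A f_n\) is
given, for every \(n\), by an explicit combination of \(x\wf_{n-1}\),
\(\wf_{n-1}\), and \(\wf_{n-2}\). Their proof rests on the general product
rule for \(\D\). It makes one computation with the two recurrences for
necessity. For sufficiency it makes a second one, inside an induction that
carries two consecutive degrees.

Our idea is to compare operators instead of sequences. The operator \(\D\)
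is the only one that annihilates constants and satisfies
\begin{equation}\label{eq:intro}
  \D(xg)-(\A x)\,\D g=\A g
\end{equation}
for all polynomials \(g\). Let \(E\) be the operator that sends each \(f_n\)
to the appropriate multiple of \(\wf_{n-1}\). The first condition of the
theorem says that \(E=\D\), and the second says that \(E\) satisfies
\eqref{eq:intro}. So they are equivalent. The proof in \cite{IJKS} is
already short, and one expansion of the recurrences has to remain, because
the statement contains their coefficients. What disappears is the general
product rule and the whole separate argument for sufficiency.

The other theorem on which the discriminant formulas of \cite{IJKS} rest
expresses the resultant of \(\A f\) and \(\D f\) as a product over pairs of
zeros of an arbitrary polynomial \(f\) \cite[Theorem~3.9]{IJKS}. The proof
there shows that both sides are polynomials in all the parameters, passes to
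generic parameters, evaluates the square of the resultant, and fixes the
sign by specialization. We remove one zero of \(f\) at a time, and none of
these four steps is needed. We know of no earlier proofs of the two theorems
other than those in \cite{IJKS}.

The ingredients have a history. The calculus of \(\D\) and \(\A\), of which
\eqref{eq:intro} is the simplest product rule, is developed by Magnus
\cite{Magnus} and by Marco and Parcet \cite[Section~2]{MP}. Expansions of
\(\A f_n\) in \(\D f_{n+1}\), \(\D f_n\), and \(\D f_{n-1}\) are known as
second structure relations; see Costas-Santos and Marcell\'an \cite{CSM}.
The identity obtained by applying \(\D\) to the three-term recurrence
appears in \cite[Section~4]{KJ} and \cite{CMP}. The commutator of an
operator with \(x\) is the Pincherle derivative of umbral calculus
\cite{RKO}. Closest to our argument is Koornwinder
\cite[Proposition~2.3]{Koornwinder}, who recovers a second-order operator
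from this commutator and from its value at \(1\). Our
Lemma~\ref{lem:unique} is the same observation with one factor \(x\)
replaced by \(\A x\); the point here is its application to the theorem of
\cite{IJKS}. Reducing a resultant by a step of Euclid's algorithm is Schur's
method; see also Dilcher and Stolarsky \cite{DS}.

Here is the plan. Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:operators} characterizes \(\D\). The main result is
Theorem~\ref{thm:main} in Section~\ref{sec:linked}; its proof uses only
Section~\ref{sec:operators}. The product over zeros is
Theorem~\ref{thm:zeros} in Section~\ref{sec:zeros}. No result of \cite{IJKS}
is assumed.

\subsection*{Declaration on Generative AI}
This paper was written by an AI model. The proofs have not been checked by
computer algebra.

\section{Preliminaries}
\label{sec:prelim}

Polynomials have complex coefficients, the zero polynomial has degree
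\(-\infty\), and an \emph{operator} is a linear map from \(\mathbb{C}[x]\)
to itself.

\subsection{Orthogonal polynomials}

By Favard's theorem, a monic orthogonal polynomial sequence (OPS) is a
sequence defined by \(f_{-1}=0\), \(f_0=1\), and
\begin{equation}\label{eq:ttrr}
  f_{n+1}=(x-b_n)f_n-\lambda_nf_{n-1}\qquad(n\ge0),
\end{equation}
with \(\lambda_n\ne0\) for \(n\ge1\). As in \cite{IJKS}, we abbreviate this
to \(\{f_n\}=\OPS(\{b_n\},\{\lambda_n\})\). Finite sequences are covered in
Remark~\ref{rem:finite}.

\subsection{Resultants}

This subsection is needed only for the discriminant formulas. For
\(\deg P\le m\) and \(\deg Q\le k\), let \(\res_{m,k}(P,Q)\) be the
Sylvester determinant of order \(m+k\). We drop the subscripts when they are
the actual degrees. The following properties are standard; see
\cite[Chapter~12, Section~1]{GKZ}.

\begin{prop}\label{prop:res}
Let \(\deg P\le m\) and \(\deg Q\le k\).
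\begin{enumerate}
\item[(R1)] \(\res_{m,k}(P,Q)=(-1)^{mk}\res_{k,m}(Q,P)\).
\item[(R2)] If \(P=c\prod_{i=1}^m(x-\xi_i)\) with \(c\ne0\), then
  \(\res_{m,k}(P,Q)=c^k\prod_{i=1}^mQ(\xi_i)\).
\item[(R3)] If \(\deg H\le m-k\), then
  \(\res_{m,k}(P+HQ,Q)=\res_{m,k}(P,Q)\).
\end{enumerate}
\end{prop}

For an OPS, (R1), (R2), and \eqref{eq:ttrr} give
\(\res(f_{n+1},f_n)=(-\lambda_n)^n\res(f_n,f_{n-1})\) for \(n\ge1\).
Iterating, we get Schur's formula
\begin{equation}\label{eq:schur}
  \res(f_{n+1},f_n)=(-1)^{\binom{n+1}{2}}\prod_{k=1}^n\lambda_k^k
  \qquad(n\ge0).
\end{equation}

\section{Divided difference operators and commutators}
\label{sec:operators}

In this section, we recall the two operators and show that each determines
the other through multiplication by \(x\).

Let \(u\) and \(v\) be functions of \(x\) for which \(U=u+v\) and \(V=uv\)
are polynomials. A symmetric polynomial in two indeterminates \(y,z\) is a
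polynomial in \(y+z\) and \(yz\), so its value at \((y,z)=(u,v)\) is a
polynomial in \(x\).

\begin{defn}\label{def:ops}
The \emph{divided difference operator} \(\D=\D_{u,v}\) and the
\emph{averaging operator} \(\A=\A_{u,v}\) are given by
\[
  \D g=\left.\frac{g(y)-g(z)}{y-z}\right|_{(y,z)=(u,v)},\qquad
  \A g=\left.\frac{g(y)+g(z)}{2}\right|_{(y,z)=(u,v)},
\]
where the division is carried out before the substitution. We put
\(\ell=\A x=U/2\).
\end{defn}

Thus \(u=v\) is allowed, and \(u=v=x\) gives the derivative and the identity
operator.

\begin{lem}\label{lem:unique}
The operator \(\D\) is the only operator \(T\) such that \(T1=0\) and
\begin{equation}\label{eq:comm}
  \A g=T(xg)-\ell\,Tg\qquad\text{for all polynomials } g.
\end{equation}
\end{lem}

\begin{proof}
We have \(\D1=0\), and \eqref{eq:comm} for \(T=\D\) is the identity
\[
  \frac{g(y)+g(z)}{2}
  =\frac{yg(y)-zg(z)}{y-z}-\frac{y+z}{2}\cdot\frac{g(y)-g(z)}{y-z}
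\]
at \((u,v)\). There is no other solution, since \eqref{eq:comm} with
\(g=1,x,x^2,\dots\) determines \(Tx,Tx^2,Tx^3,\dots\) in turn.
\end{proof}

\begin{defn}
The pair \((u,v)\) is \emph{degree-lowering} if \(\deg\D g=\deg g-1\) for
every nonconstant \(g\). In this case \(\eta_n\) is the leading coefficient
of \(\D x^n\) for \(n\ge1\), and \(\eta_0=0\). Note that \(\eta_1=1\).
\end{defn}

The following bookkeeping of degrees is essentially that of
\cite[Section~3.1]{IJKS}.

\begin{lem}\label{lem:degree}
Let \((u,v)\) be degree-lowering. Then \(\ell=\rho x+\kappa\) with
\(\rho\ne0\), and \(\deg V\le2\). For \(n\ge1\), the polynomial \(\A x^n\)
has degree \(n\) and leading coefficient
\(\theta_n=\eta_{n+1}-\rho\eta_n\). In particular, \(\theta_n\ne0\).
\end{lem}

\begin{proof}
Factoring \(y^{2n}-z^{2n}\) gives \(\D x^{2n}=2(\A x^n)(\D x^n)\), so
\(\deg\A x^n=n\). The case \(n=1\) is the claim about \(\ell\). The leading
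coefficient is read from \(\A x^n=\D x^{n+1}-\ell\,\D x^n\). Finally,
\(V=U^2-\D x^3\).
\end{proof}

From now on \((u,v)\) is degree-lowering, and \(\rho\), \(\kappa\),
\(\eta_n\), \(\theta_n\) are as above.

\section{Linked pairs and mixed three-term relations}
\label{sec:linked}

In this section, we prove the main result and deduce the discriminant
formula for orthogonal polynomials.

\subsection{The equivalence}

We use two notions from \cite{IJKS}.

\begin{defn}
Let \(\{f_n\}\) and \(\{\wf_n\}\) be monic OPS. They form a
\emph{\(\D\)-pair} if \(\D f_n=\eta_n\wf_{n-1}\) for all \(n\ge1\). If
\(\{h_n\}\) is a sequence of polynomials with \(\deg h_n=n\), then
\((\{h_n\},\{\wf_n\})\) is a \emph{linked pair} if for each \(n\ge1\) there
are constants \(A_n,B_n,C_n\) with
\(h_n=C_n(x-A_n)\wf_{n-1}-B_n\wf_{n-2}\).
\end{defn}

\begin{thm}[Main result; {\cite[Theorem~4.5]{IJKS}}]\label{thm:main}
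Let \((u,v)\) be degree-lowering, and let
\[
  \{f_n\}=\OPS(\{b_n\},\{\lambda_n\}),\qquad
  \{\wf_n\}=\OPS(\{\wb_n\},\{\wl_n\}),
\]
with the convention \(\eta_0=\wf_{-1}=\wl_0=0\). These sequences form a
\(\D\)-pair if and only if
\begin{equation}\label{eq:mixed}
  \A f_n=\bigl((\eta_{n+1}-\rho\eta_n)x-\eta_{n+1}\wb_{n-1}
    +\eta_nb_n-\kappa\eta_n\bigr)\wf_{n-1}
    -\bigl(\eta_{n+1}\wl_{n-1}-\eta_{n-1}\lambda_n\bigr)\wf_{n-2}
\end{equation}
for all \(n\ge1\). In that case \((\{\A f_n\},\{\wf_n\})\) is a linked pair.
\end{thm}

\begin{proof}
Define an operator \(E\) on the basis \(\{f_n\}\) by
\(Ef_n=\eta_n\wf_{n-1}\) for \(n\ge0\). Then \(E1=0\), and the sequences
form a \(\D\)-pair precisely when \(E=\D\). By Lemma~\ref{lem:unique} and
linearity, this happens precisely when
\begin{equation}\label{eq:basis}
  \A f_n=E(xf_n)-\ell\,Ef_n\qquad(n\ge0).
\end{equation}
For \(n=0\) both sides are \(1\). For \(n\ge1\), since
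\(xf_n=f_{n+1}+b_nf_n+\lambda_nf_{n-1}\), the right-hand side is
\[
  \eta_{n+1}\wf_n+\eta_n(b_n-\rho x-\kappa)\wf_{n-1}
  +\eta_{n-1}\lambda_n\wf_{n-2}.
\]
As \(\wf_n=(x-\wb_{n-1})\wf_{n-1}-\wl_{n-1}\wf_{n-2}\), this is the
right-hand side of \eqref{eq:mixed}, and the equivalence is proved. The last
assertion holds because \(\eta_{n+1}-\rho\eta_n\ne0\) by
Lemma~\ref{lem:degree}.
\end{proof}

\begin{remark}\label{rem:finite}
Suppose that only \(f_0,\dots,f_M\) and \(\wf_0,\dots,\wf_{M-1}\) are given,
as for the Racah polynomials. Lemma~\ref{lem:unique} and its proof hold for
maps \(T\) defined in degree at most \(M\), with \(\deg g<M\) in
\eqref{eq:comm}. Hence the same proof shows that
\(\D f_n=\eta_n\wf_{n-1}\) for \(1\le n\le M\) if and only if
\eqref{eq:mixed} holds for \(1\le n<M\). These are the values of \(n\) for
which the data determine the coefficients in \eqref{eq:mixed}.
\end{remark}

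\subsection{Discriminants of orthogonal polynomials}

For a monic polynomial \(f\) of degree \(n\ge1\), the \emph{generalized
discriminant} of \cite{IJKS} is
\[
  \disc(f;\A,\D)=(-1)^{\binom n2}\,\theta_n^{-1}\res(\A f,\D f).
\]
The next statement is \cite[Corollary~4.6]{IJKS}, and we deduce it as is
done there. The hypothesis \(\theta_n\ne0\) made there is automatic.

\begin{cor}\label{cor:disc}
Suppose that the sequences in Theorem~\ref{thm:main} form a \(\D\)-pair, and
put \(B_n=\eta_{n+1}\wl_{n-1}-\eta_{n-1}\lambda_n\). For \(n\ge2\),
\[
  \disc(f_n;\A,\D)
  =\frac{\eta_n^{\,n}B_n^{\,n-1}}{\eta_{n+1}-\rho\eta_n}
   \prod_{k=1}^{n-2}\wl_k^{\,k}.
\]
\end{cor}

\begin{proof}
By \eqref{eq:mixed}, \(\A f_n\) agrees with \(-B_n\wf_{n-2}\) at the zeros
of \(\D f_n=\eta_n\wf_{n-1}\). So (R1) and (R2) give
\(\res(\A f_n,\D f_n)=\eta_n^{\,n}(-B_n)^{n-1}\res(\wf_{n-1},\wf_{n-2})\).
Now use \eqref{eq:schur} and \(n-1+\binom{n-1}{2}=\binom n2\).
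\end{proof}

\begin{exam}[Hermite]
Take \(u=v=x\), so that \(\eta_n=n\), and let
\(\{f_n\}=\{\wf_n\}=\OPS(\{0\},\{n/2\})\). Then \eqref{eq:mixed} reads
\(f_n=xf_{n-1}-\frac{n-1}{2}f_{n-2}\), which is the defining recurrence.
Theorem~\ref{thm:main} therefore gives \(f_n'=nf_{n-1}\), and
Corollary~\ref{cor:disc} gives the classical value
\(2^{-\binom n2}\prod_{k=1}^nk^k\) for the discriminant of \(f_n\).
\end{exam}

\section{Discriminants in terms of zeros}
\label{sec:zeros}

In this section, \(f\) is an arbitrary monic polynomial. We first record how
\(\A f\) and \(\D f\) change when a linear factor is split off.

\begin{lem}\label{lem:factor}
Let \(f=(x-\alpha)g\) have degree \(n\ge2\), and let
\(G=(u-\alpha)(v-\alpha)=V-\alpha U+\alpha^2\). Then
\begin{align}
  \D f&=\A g+(\ell-\alpha)\,\D g,\label{eq:a}\\
  \A f&=(\ell-\alpha)\,\D f-G\,\D g,\label{eq:b}\\
  \D f&=g(U-\alpha)+HG,\label{eq:c}
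\end{align}
where \(g(U-\alpha)\) denotes composition and \(H\) is a polynomial with
\(\deg H\le n-3\).
\end{lem}

\begin{proof}
Equation \eqref{eq:a} is \eqref{eq:comm}. With \(s=y-\alpha\) and
\(t=z-\alpha\), equation \eqref{eq:b} is the identity
\[
  \frac{sg(y)+tg(z)}{2}
  =\frac{s+t}{2}\cdot\frac{sg(y)-tg(z)}{s-t}-st\,\frac{g(y)-g(z)}{s-t}
\]
at \((u,v)\). For \eqref{eq:c}, the symmetric polynomial
\[
  \frac{f(y)-f(z)}{y-z}-g(y+z-\alpha)
\]
has total degree at most \(n-1\) and vanishes at \(z=\alpha\). It is
therefore \((y-\alpha)(z-\alpha)\) times a linear combination of the
products \((y+z)^i(yz)^j\) with \(i+2j\le n-3\). At \((u,v)\) these become
\(U^iV^j\), of degree at most \(n-3\) by Lemma~\ref{lem:degree}.
\end{proof}

\begin{thm}[{\cite[Theorem~3.9]{IJKS}}]\label{thm:zeros}
Let \(f=\prod_{i=1}^n(x-\alpha_i)\) with \(n\ge1\), and put
\(x_{ij}=(\alpha_i+\alpha_j-2\kappa)/(2\rho)\). Then
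\[
  \disc(f;\A,\D)=\frac{(2\rho)^{n(n-1)}}{\theta_n}
  \prod_{1\le i<j\le n}\bigl(V(x_{ij})-\alpha_i\alpha_j\bigr).
\]
\end{thm}

\begin{proof}
Write \(R(f)=\res(\A f,\D f)\). If \(n=1\), then \(\D f=1\) and \(R(f)=1\).
For \(n\ge2\), apply Lemma~\ref{lem:factor} with \(\alpha=\alpha_n\). By
\eqref{eq:b}, \(\A f\) agrees with \(-G\,\D g\) at the \(n-1\) zeros of
\(\D f\). Thus (R1) and (R2) give
\[
  R(f)=(-1)^{n-1}\res_{n-1,2}(\D f,G)\,\res_{n-1,n-2}(\D f,\D g).
\]
By (R3), together with \eqref{eq:c} in the first factor and \eqref{eq:a} in
the second, this is
\[
  R(f)=(-1)^{n-1}\res_{n-1,2}\bigl(g(U-\alpha_n),G\bigr)\,R(g).
\]
Since \(U(x_{in})=\alpha_i+\alpha_n\), we have
\[
  g(U-\alpha_n)=(2\rho)^{n-1}\prod_{i<n}(x-x_{in}),\qquad
  G(x_{in})=V(x_{in})-\alpha_i\alpha_n.
\]
Hence, by (R2),
\[
  R(f)=(-1)^{n-1}(2\rho)^{2(n-1)}
  \prod_{i<n}\bigl(V(x_{in})-\alpha_i\alpha_n\bigr)\cdot R(g).
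\]
The theorem follows by induction on \(n\).
\end{proof}

Repeated zeros and the case \(\deg V<2\) are included in this argument.

\section{Final remarks}
\label{sec:final}

Orthogonality entered the proof of Theorem~\ref{thm:main} only to give
\eqref{eq:basis} its three-term form. Let \(\{f_n\}\) be any basis of
\(\mathbb{C}[x]\) with \(f_0=1\), write \(xf_n=\sum_kJ_{nk}f_k\), and let
\(h_0=0,h_1,h_2,\dots\) be any polynomials. Applying Lemma~\ref{lem:unique}
to the operator \(f_n\mapsto h_n\) shows that \(\D f_n=h_n\) for all
\(n\ge0\) if and only if \(\A f_n=\sum_kJ_{nk}h_k-\ell h_n\) for all
\(n\ge0\). This covers, for instance, sequences with longer recurrences.

When \(u\) and \(v\) are polynomials, \(\D\) is also the only operator \(T\)
with \(T1=0\) and \(g\circ v=T(xg)-u\,Tg\) for all \(g\), by the argument of
Lemma~\ref{lem:unique}. The proof of Theorem~\ref{thm:main} then shows that
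the two OPS form a \(\D\)-pair if and only if
\[
  f_n\circ v=\bigl(\eta_{n+1}(x-\wb_{n-1})+\eta_n(b_n-u)\bigr)\wf_{n-1}
  -\bigl(\eta_{n+1}\wl_{n-1}-\eta_{n-1}\lambda_n\bigr)\wf_{n-2}
  \qquad(n\ge1).
\]
For \(v=x+\gamma\), replacing \(x\) by \(x-\gamma\) gives the relation in
\cite[Theorem~4.9]{IJKS}, now together with its converse.

\end{document}
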